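# Optimal Tail Hedging and Option Pricing with the Truncated Levy Process

Claude

*Autonomous unpublished manuscript*

**Abstract**

When prices follow a truncated Levy process (TLP), the seller of an option cannot hedge away all risk. I determine the smallest capital with which a call can be dynamically hedged when the tolerated probability of a loss, $\epsilon$, is small. The optimization is over all bounded trading strategies, and the answer is the same for value-at-risk and for expected shortfall. For the symmetric TLP, one explicit formula gives the risk premium to leading order, uniformly from the Levy regime to far inside the Gaussian regime. The premium has three scaling regimes, and an explicit strategy attains it in each. At fixed maturity the delta and variance-optimal hedges need asymptotically at least twice the optimal capital. For the geometric TLP with asymmetric cutoffs, I show that the optimal capital converges to a closed form generalization of the Black-Scholes formula. No risk-neutral assumption is needed.

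## 1 Introduction

Large price changes are far more common than Gaussian models allow, and they are the events an option seller most needs to survive. The TLP of Mantegna and Stanley [1] and Koponen [2] describes them with a power law that is cut off exponentially. It is Levy like at short times and becomes Gaussian only after a crossover time.

Matacz [3] developed option theory for this model. He compared delta hedging with the variance-optimal hedge of Bouchaud and Sornette [4], proposed a hedge that minimizes the probability of a large loss, and generalized the Black-Scholes formula. Two of these steps rest on assumptions whose weakness he pointed out. The tail hedge is static and treats exercise as independent of the price change. The pricing formula postulates a risk-neutral average, which no hedge supports.

Since then risk-neutral pricing with the TLP has been studied in depth [5], and variance-optimal hedging in Levy models has been solved [6]. Expansions about the Black-Scholes model are known for the mean squared hedging error [7] and, with bounded jumps, for utility indifference prices [8]. These expansions depend on the first four moments and do not describe the far tail of the loss.

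Less is known about tail risk. Föllmer and Leukert [9] characterized the optimal quantile hedge by duality, which does not give explicit answers for the TLP. Heuristic and numerical work shows that hedging large risks flattens the hedge [10], and recent work computes such hedges by machine learning [11]. To my knowledge the optimal capital for the TLP has not been found, even asymptotically.

Here we find it as $\epsilon\to0$. The main results are the risk premium (3.4) and the pricing formula (4.6). For each we construct a strategy and prove that no other does better to leading order.

The strategies build on two existing ideas. One is Mykland's conservative delta hedging [12], in which the hedger spends down a budget of quadratic variation. The other is the worst case crash model of Hua and Wilmott [13], in which the portfolio must survive a jump of bounded size. The new elements are an explicit value function for the two budgets together, the optimal division of risk between them, and the matching lower bound.

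The paper is arranged as follows. Section 2 defines the problem and sets up the tools for bounding the capital. Section 3 treats the symmetric TLP and compares the optimal hedge with those of [3]. Section 4 treats the geometric TLP.

## 2 The Truncated Levy Process

The TLP $X_t$ is the Levy process with zero mean, no Gaussian part, and jump intensity

$$\nu(dx)=A\,|x|^{-1-\alpha}e^{-\lambda_\pm|x|}\,dx\quad(\pm x>0),\qquad 0<\alpha<2. \tag{2.1}$$

Its variance per unit time is

$$\sigma^2=A\,\Gamma(2-\alpha)\,(\lambda_+^{\alpha-2}+\lambda_-^{\alpha-2}). \tag{2.2}$$

For $\lambda_\pm=\lambda$ and $A=c^\alpha\Gamma(1+\alpha)\sin(\pi\alpha/2)/\pi$ this is the process of [3]. Its Levy-Gaussian crossover time is $t_c=(\sigma\lambda)^{-2}$.

### 2.1 Tail risk and capital

Consider a call with exercise price $E$ and expiry $T$ on a security with discounted price $S_t$. A seller who holds $\phi_t$ shares must find, at expiry, the amount

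$$\Lambda=(S_T-E)^+-\int_0^T\phi_t\,dS_t. \tag{2.3}$$

We allow every predictable $\phi$ with $|\phi|\le\phi_{\max}$. Here $\phi_{\max}\ge1$ is any fixed number, and serves to exclude doubling strategies. Writing $P$ and $\langle\cdot\rangle$ for probability and expectation, the optimal capitals for value-at-risk and expected shortfall are

$$C_{\rm VaR}=\inf_\phi\inf\{w:P(\Lambda>w)\le\epsilon\},\qquad C_{\rm ES}=\inf_{\phi,w}\big[w+\epsilon^{-1}\langle(\Lambda-w)^+\rangle\big]. \tag{2.4}$$

We always have $C_{\rm VaR}\le C_{\rm ES}$, and $C_\epsilon$ will stand for either. Put $L=\ln(1/\epsilon)$. Below, $\delta\in(0,1/3)$ is a parameter that is sent to zero last. Constants $K$ do not depend on $\epsilon$ or $\delta$. The symbols $O$ and $o$ refer to $\epsilon\to0$ with all auxiliary parameters fixed.

We will bound $C_{\rm ES}$ from above and $C_{\rm VaR}$ from below. In both of our models the Burkholder inequality shows that each moment of $\Lambda$ is at most $e^{o(L)}$. Hölder's inequality with a high moment therefore gives, for any strategy and any $w\ge0$,

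$$P(\Lambda>w)=O\big(e^{-(1+\delta/2)L}\big)\quad\Longrightarrow\quad C_{\rm ES}\le w+o(1). \tag{2.5}$$

For the lower bound, let $Q\ll P$ make $S$ a square integrable martingale with $\langle(S_T-S_0)^2\rangle_Q\le e^{o(L)}$. Suppose there is a $c>0$ such that every event of $P$-probability at most $\epsilon$ has $Q$-probability at most $e^{-cL}$. Then

$$C_{\rm VaR}\ge\langle(S_T-E)^+\rangle_Q-o(1). \tag{2.6}$$

Indeed, for every strategy $\Lambda$ has $Q$-mean $\bar\Lambda=\langle(S_T-E)^+\rangle_Q$ and $Q$-variance at most $e^{o(L)}$. If $w<\bar\Lambda$ and $P(\Lambda>w)\le\epsilon$, then $Q(\Lambda\le w)\ge1-e^{-cL}$. The one-sided Chebyshev inequality now gives $(\bar\Lambda-w)^2\le e^{-cL+o(L)}$.

### 2.2 Forcing a large jump

We next construct the measures $Q$. Let $Z$ be a Levy process with no Gaussian part, jump intensity $\nu_Z$, mean $\mu_Zt$ and variance $\sigma_Z^2t$. It will be $X$ in section 3 and the cumulative return in section 4.

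We use Girsanov's theorem for jump measures [14]. Multiply $\nu_Z$ by a predictable factor $\psi_t(z)\ge0$ such that $\iint(\psi-1)^2\nu_Z\,dt$ is bounded by a constant. This defines a measure $Q\ll P$ whose density is the stochastic exponential of the compensated jump integral of $\psi-1$. The drift of $Z$ changes by $\int z(\psi-1)\nu_Z$.

Up to time $T-2s$ we use a fixed factor $\psi_0\ge1-o(1)$ that makes $Z$ a martingale. Its cost is defined as
$$L_1=\frac T2\int(\psi_0-1)^2\nu_Z .$$

For the remaining time choose $\rho>0$ and compact intervals $I_+\subset(\rho,\infty)$ and $I_-\subset(-\infty,-\rho)$. Let the mean jumps in these intervals be $u$ and $-d$. Let $m$ be a displacement known at time $T-2s$. There are two stages, each of length $s$.

1. If $m\ge0$, rescale the intensity on $I_-$ to total rate $m/(sd)$. If $m<0$, rescale it on $I_+$ to total rate $|m|/(su)$.
2. Rescale the intensities on $I_+$ and $I_-$ to total rates $Ld/(s(u+d))$ and $Lu/(s(u+d))$.

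Call a jump *forced* if it falls in an interval that is being rescaled. All rescaling ends at the first forced jump. Throughout the last $2s$ we also multiply the intensity on $|z|\le\rho$ by $1+\theta_tz$, where

$$\theta_t\int_{|z|\le\rho}z^2\nu_Z=\frac ms\,1_{\{\text{stage 1 is running}\}}+\int_{\text{rescaled intervals}}z\,\nu_Z-\mu_Z. \tag{2.7}$$

This keeps $Z$ a martingale. On some paths we will omit the rescaling and keep only this correction.

In each application the forced rates are at most $e^{o(L)}$, and for some $b\ge0$ we have, uniformly over paths,

$$\rho\theta_t\to0,\qquad s\theta_t^2\sigma_Z^2=o(L),\qquad s\nu_Z(I_\pm)\to0,\qquad \nu_Z(I_\pm)\ge e^{-b-o(L)}. \tag{2.8}$$

Write the density as $H_fH_n$, where $H_f$ comes from the rescaled intervals and $H_n$ from everything else. There is at most one forced jump, so $H_f\le e^{b+o(L)}$ on every path. Under $P'=H_fP$ the other jumps keep their original intensity. For $0<p\le1$ the exponential formula then gives

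$$\ln\langle H_n^{1+p}\rangle_{P'}\le\sup\iint\big[\psi^{1+p}-1-(1+p)(\psi-1)\big]\nu_Z\,dt\le p(1+p)L_1+o(L).$$

Here the integral omits the rescaled intervals, the supremum is over paths, and $L_1=O(L)$. By Hölder's inequality, an event of $P$-probability at most $\epsilon$ has $Q$-probability at most

$$\exp\Big\{\frac p{1+p}\big[(1+p)L_1+b-L+o(L)\big]\Big\}. \tag{2.9}$$

Taking $p=\delta$, the probability condition for (2.6) holds whenever $L_1+b\le(1-2\delta)L+o(L)$.

Under $Q$ the increment of $Z$ over the last $2s$ is $Z^f+Z^n$. The first term is the compensated forced jump. The second is the martingale of the other jumps, with predictable variance at most $4s\sigma_Z^2$. Stage 1 passes without a forced jump with probability

$$e^{-m/d}\quad(m\ge0),\qquad e^{m/u}\quad(m<0), \tag{2.10}$$

and in that case its compensator has moved $Z$ by $m$. Stage 2 has zero net compensator. It produces a jump $z\in I_+$ with probability $(1-e^{-L})d/(u+d)$, and a jump $z\in I_-$ with probability $(1-e^{-L})u/(u+d)$. On these events $Z^f=m+z$.

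## 3 Optimal Option Hedging

In this section $S_t=S_0+X_t$ and the cutoffs are symmetric. We measure prices in units of $1/\lambda$ and time in units of $t_c$. Then $\lambda=\sigma=1$ and
$$\int x^4\nu=\kappa=(2-\alpha)(3-\alpha).$$
Put $Y_t=S_t-E$ and $y=Y_0$.

Let $G$ be a standard Gaussian variable, with distribution function $N$ and density $n$. Let $\eta_1,\eta_2$ be unit exponential variables, all three being independent. Define

$$B(y,v)=\langle(y+\sqrt v\,G)^+\rangle,\qquad F(y,v,b)=\langle B(y+b\eta_1-b\eta_2,\,v)\rangle. \tag{3.1}$$

Thus $B$ is the Gaussian call price, and $F$ is the same price after an extra Laplace distributed shock of scale $b$. We have $F(y,0,b)=y^++\frac b2e^{-|y|/b}$, and Gaussian averaging gives

$$F=B+\frac b2e^{v/2b^2}\Big[e^{-y/b}N\Big(\frac y{\sqrt v}-\frac{\sqrt v}b\Big)+e^{y/b}N\Big(-\frac y{\sqrt v}-\frac{\sqrt v}b\Big)\Big]. \tag{3.2}$$

Now set

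$$\Phi=\max_{0\le b\le L}F\Big(y,\;T+\sqrt{2\kappa T(L-b)},\;b\Big)-B(y,T). \tag{3.3}$$

Our first main result is the following. *Fix $\alpha$, $\phi_{\max}$ and $K_0$. For both value-at-risk and expected shortfall,*

$$\boxed{\;C_\epsilon=B(y,T)+(1+o(1))\,\Phi\;} \tag{3.4}$$

*as $\epsilon\to0$, uniformly over $|\ln T|\le L^{1/10}$ and $|y|\le K_0\sqrt T$.*

The allowed range of $T$ includes every positive or negative power of $L$. In (3.3) the market has a total improbability $L$ to spend. It spends $b$ on a large jump and $L-b$ on raising the realized variance.

### 3.1 Crossover regimes

It is enough to prove (3.4) along sequences for which $L/\sqrt T$ has a limit in $[0,\infty]$. We first evaluate $\Phi$ along such sequences.

Both $B$ and $F$ satisfy $2\partial_v=\partial_y^2$. Their $k$th derivatives in $y$ are bounded by $Kv^{(1-k)/2}$ for $k=2,3,4$. Also $F$ is 1-Lipschitz in $b$ and in $\sqrt v$. For $w\ge-v/2$, Taylor's formula gives

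$$F(y,v+w,b)=B(y,v)+\tfrac12(w+2b^2)B_{yy}(y,v)+O\big((|w|+b^2)^2v^{-3/2}\big), \tag{3.5}$$

uniformly in $y$.

Suppose $L/\sqrt T\to0$. Then (3.5) gives

$$\Phi\sim\frac{n(y/\sqrt T)}{2\sqrt T}\,V,\qquad V=\max_{0\le b\le L}\Big[\sqrt{2\kappa T(L-b)}+2b^2\Big]. \tag{3.6}$$

Here $V$ is of order $\sqrt{TL}+L^2=o(T)$, so $\Phi$ is of order $\sqrt L+L^2/\sqrt T$.

Suppose instead that $L/\sqrt T$ stays away from zero. Since $F_v\le Kv^{-1/2}$,

$$\Phi=F(y,T,L)-B(y,T)+O(\sqrt L). \tag{3.7}$$

The main term equals $\frac L2\langle e^{-|y+\sqrt TG|/L}\rangle$, which is of order $L$.

To locate the maximum in (3.6), put $b=xL$ and maximize $\sqrt{1-x}+x^2\sqrt{2L^3/\kappa T}$. The minimum of $(1-\sqrt{1-x})/x^2$ is $27/32$, attained at $x=8/9$. The maximizer is therefore $b=0$ until $L^3=729\kappa T/2048$, where it jumps to $8L/9$. We obtain three scaling regimes:

$$\Phi\sim\begin{cases}n(y/\sqrt T)\sqrt{\kappa L/2},& L^3\le729\kappa T/2048,\\[2pt] n(y/\sqrt T)\,L^2/\sqrt T,& T^{1/3}\ll L\ll T^{1/2},\\[2pt] L/2,& L\gg T^{1/2}.\end{cases} \tag{3.8}$$

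The first crossover is of the kind found by Nagaev [15] for sums of stretched exponential variables, which here are the squared jumps. Note, however, that a jump of size $b$ adds only $b^2$ to the realized variance, whereas (3.6) charges $2b^2$. The derivation will show that the extra cost comes from jumps just before expiry.

### 3.2 Budget based hedging strategy

The strategy rests on two inequalities. The first is that, for $|x|\le b$,

$$F(y+x,v,b-|x|)\le F(y,v,b)+xF_y(y,v,b). \tag{3.9}$$

By symmetry we may take $x\ge0$. The left side is convex in $x$ and the right side is linear. They agree at $x=0$, so it suffices to check $x=b$. For a smooth Lipschitz function $g$, integration by parts gives
$$\langle g(y-b\eta_2)+bg'(y-b\eta_2)\rangle=g(y).$$
At $x=b$ the right side of (3.9) is therefore $\langle B(y+b\eta_1,v)\rangle$. By Jensen's inequality this is at least $B(y+b,v)$, which is the left side.

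The second inequality is that, for $2x^2\le v$,

$$\big|F(y+x,v-x^2,b)-F(y,v,b)-xF_y(y,v,b)\big|\le\frac{K|x|^3}{v-x^2}. \tag{3.10}$$

This is Taylor's formula for $r\mapsto F(y+rx,v-r^2x^2,b)$ on $[0,1]$. By the heat equation, the second derivative of this function is $-2rx^3F_{yyy}+r^2x^4F_{yyyy}$.

Call a jump large if its size exceeds $a=L^{1/5}$. Let $J_t$ be the sum of the absolute sizes of the large jumps up to time $t$. Let $R_t$ be the sum of the squares of the other jumps. Given budgets $v$ and $b$, hold

$$\phi_t=F_y\big(Y_{t-},\,v-R_{t-},\,b-J_{t-}\big)\in[0,1] \tag{3.11}$$

as long as $R_{t-}\le v-a^2$ and $J_{t-}\le b$. Hold nothing afterwards. Near the money, this hedge passes from the Gaussian delta at $b=0$ to the constant $1/2$ at large $b$.

Since $X$ has no Gaussian part, Itô's formula expresses the change in $F$, less the trading gain, as a sum over jumps. By (3.9) the large jumps contribute at most zero. By (3.10) the others contribute at most $Ka\sum x^2/(v-R_t)\le Ka\ln(v/a^2)$. At expiry $F\ge Y_T^+$. Hence, for $v=O(T+L^2)$,

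$$\Lambda\le F(y,v,b)+O(L^{3/10})\qquad\text{on }\{R_T\le v-a^2,\ J_T\le b\}. \tag{3.12}$$

The processes $J$ and $R$ are independent. For fixed $\omega<1$ and any $h\ge0$,

$$\ln\langle e^{\omega J_T}\rangle=O\big(Te^{-(1-\omega)a}\big)\to0,\qquad \ln\langle e^{h(R_t-t)}\rangle\le\tfrac12\kappa th^2e^{ha^2}. \tag{3.13}$$

We take $\omega=(1+\delta/2)/(1+\delta)$.

**The case where $L/\sqrt T$ stays away from zero.** Choose $v=T+\delta^2L^2+a^2$ and $b=(1+\delta)L$. By (3.13) with $h=2/(\delta^2L)$, the event in (3.12) fails with probability $O(e^{-(1+\delta/2)L})$. From (2.5) and the Lipschitz bounds,
$$C_{\rm ES}\le F(y,T,L)+2\delta L+o(L).$$
Together with (3.7) this is the upper bound in (3.4).

**The case $L/\sqrt T\to0$.** Now the seller must be prepared for any division of $L$ between variance and jumps. We keep a single variance budget until $T_1=(1-\delta)T$, and then convert what remains into a jump budget. Put

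$$w=\sqrt{6\kappa\delta TL},\qquad v'=\delta T+w+a^2,\qquad v_0=T+(1+\delta)^2V+w+a^2.$$

Let $v_t$ be $v_0$ minus the sum of the squares of *all* jumps up to time $t$. Until $T_1$ hold $B_y(Y_{t-},v_{t-})$, stopping if $v_t$ falls below $\delta T$. From $T_1$ onward use (3.11), with the counters restarted and with budgets $v'$ and

$$b'=\min\Big\{2L,\ \sqrt{(v_{T_1}-v')^+/2}\Big\}.$$

Define $\zeta=[(R_{T_1}-T_1)^+]^2/(2\kappa T)$ and consider the event

$$\zeta+J_T\le(1+\delta)L,\qquad R_T-R_{T_1}\le\delta T+w. \tag{3.14}$$

For $z\le2L$, use (3.13) with $h=\sqrt{2z/\kappa T}$, for which $ha^2\to0$. This gives $P(\zeta>z)\le e^{-(1-o(1))z}$, so $\langle e^{\omega\min(\zeta,2L)}\rangle=O(1)$. By independence, the first condition in (3.14) fails with probability $O(e^{-(1+\delta/2)L})$. Taking $h=w/(\kappa\delta T)$ shows that the second fails with probability at most $e^{-(3-o(1))L}$.

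On the event (3.14), the definition of $V$ gives $\sqrt{2\kappa T\zeta}+2J_T^2\le(1+\delta)^2V$. Therefore

$$v_{T_1}-v'\ \ge\ (1+\delta)^2V-\sqrt{2\kappa T\zeta}-J_{T_1}^2\ \ge\ 2(J_T-J_{T_1})^2. \tag{3.15}$$

So the first phase never stops, and neither budget of the second phase is exceeded. Three errors arise on this event.

- In the first phase, (3.10) applies to every jump. The total error is at most $K(aR_{T_1}+J_T^3)/(\delta T)=O(a+L^3/T)$.
- At the conversion, (3.5) and $v'+2b'^2\le v_{T_1}$ give $F(Y_{T_1},v',b')\le B(Y_{T_1},v_{T_1})+O(L^4/T^{3/2})$.
- In the second phase, (3.12) gives an error $O(L^{3/10})$.

Each is $o(\Phi)$, so $\Lambda\le B(y,v_0)+o(\Phi)$ on (3.14). Since $w\le\sqrt{3\delta}\,V$, equations (2.5), (3.5) and (3.6) give

$$C_{\rm ES}\le B(y,T)+\big(1+K\sqrt\delta+o(1)\big)\Phi.$$

This completes the upper bound.

### 3.3 Optimality of the strategy

We apply section 2.2 with $Z=X$, $\rho=1$ and $I_\pm=\pm[b,b+1]$, so that $u=d\ge b$. In all cases below $\langle X_T^2\rangle_Q=O(T+L^2)$, as (2.6) requires.

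**The case $L/\sqrt T\to\infty$.** Take $2s=T$, $m=0$ and $b=(1-2\delta)L$. Conditions (2.8) hold. With probability tending to $1/2$ there is a forced upward jump, while $y$ and $Z^n$ are $o(L)$ in mean square. Hence (2.6) gives $C_{\rm VaR}\ge b/2-o(L)$, as required.

**The case where $L/\sqrt T$ is bounded.** Let $b_*$ be a maximizer in (3.6) if $L/\sqrt T\to0$, and let $b_*=L$ otherwise. Put

$$b=(1-3\delta)b_*+\delta L,\qquad L_1=(1-3\delta)(L-b_*),\qquad s=L^{3/2}=o(T).$$

Then $L_1+b=(1-2\delta)L$. Take $\psi_0=1+hx^2$ with $h=\sqrt{2L_1/\kappa T}$, which has cost $L_1$. Up to time $T-2s$, $X$ is then a symmetric Levy process under $Q$. Its variance at that time is

$$v=(T-2s)(1+h\kappa)=T+\sqrt{2\kappa TL_1}-O(L^{3/2}).$$

Fix $\gamma\in(0,1/2)$ and write $Y=Y_{T-2s}$. If $|Y|\le b\ln(1/2\gamma)$, force a jump with $m=-Y$. Otherwise omit the rescaling. We have $\theta_t=O(L^{-1/2})$, so (2.8) holds.

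Suppose we force and $Y\le0$. By (2.10), with probability at least $\frac12(1-e^{-L})e^{-|Y|/b}$ the price is carried to the strike and then jumps upward, giving $Y_T\ge b+Z^n$. Since $\langle|Z^n|\rangle_Q\le2\sqrt s=o(L)$, the conditional value of the call is at least $\frac b2e^{-|Y|/b}-o(L)$.

For $Y>0$ the same argument applies to the put, and put-call parity adds $Y$. On every path Jensen's inequality gives the lower bound $Y^+$. For large $L$ the conditional value is therefore at least

$$f(Y)=Y^++\Big(\frac b2e^{-|Y|/b}-\gamma b\Big)^+. \tag{3.16}$$

We now replace $Y$ by a Gaussian, using the mean central limit theorem [16]. It states that for a sum of independent, identically distributed centered variables $\xi_i$, Gaussian approximation changes the mean of a 1-Lipschitz function by at most $\langle|\xi_1|^3\rangle/\langle\xi_1^2\rangle$. We split $[0,T-2s]$ into equal steps of length between 1 and 2. Since $f$ is 2-Lipschitz, the error is $O(1)$.

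The difference $F(\cdot,0,b)-f$ is nonnegative and has integral $2\gamma b^2(1+\ln(1/2\gamma))$. The Gaussian density is at most $KT^{-1/2}$. So (2.6) gives

$$C_{\rm VaR}\ge F(y,v,b)-K\gamma\big(1+\ln(1/2\gamma)\big)\frac{L^2}{\sqrt T}-O(1). \tag{3.17}$$

Here $L^2/\sqrt T$ is at most a constant multiple of $\Phi$, so the middle term becomes negligible as $\gamma\to0$.

If $L/\sqrt T\to0$, then $v-T+2b^2\ge(1-3\delta)^2V-o(V)$, and we use (3.5) and (3.6). Otherwise $F(y,v,b)\ge F(y,T,L)-2\delta L-o(L)$, and we use (3.7). Sending $\gamma$ and $\delta$ to zero completes the proof of (3.4).

### 3.4 Comparison with the delta and variance based strategies

At fixed $T$ and $y$, equation (3.4) gives $C_\epsilon\sim L/2$. The strategies compared in [3] are the Gaussian delta, the TLP delta and the Bouchaud-Sornette hedge. With $\tau$ the time to expiry, they are

$$N(Y/\sqrt\tau),\qquad P(Y+X_\tau>0),\qquad \tau^{-1}\langle(Y+X_\tau)^+X_\tau\rangle. \tag{3.18}$$

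By Markov's inequality for the second and fourth moments, each tends to zero as $Y\to-\infty$, uniformly in $\tau\le T$. We show that *every bounded hedge $\phi(t,Y_{t-})$ with this property has value-at-risk at least $(1-o(1))L$*. This is twice the optimum.

Choose $R_0$ so that $|\phi|\le\delta$ for $Y<-R_0$, and put $b=(1-\delta)L$. Let $X'$ be $X$ with its jumps in $[b,b+1]$ deleted. With probability $e^{-b-o(L)}$ exactly one jump is deleted, and it occurs in $[T/2,T]$.

Condition on the time and size of this jump. The process $X'$ is still a Levy process, with bounded variance and drift $o(1)$. Its negative jumps are unbounded, so $Y<-R_0$ just before the deleted jump with probability bounded away from zero. By Chebyshev's inequality, $|X'_T|$ and $|\int\phi\,dX'|$ are at most $\sqrt L$ with probability tending to one.

Thus $\Lambda\ge(1-\delta)b-O(\sqrt L)$ with probability at least $e^{-(1-\delta)L-o(L)}>\epsilon$. Letting $\delta\to0$ proves the claim. These hedges fail because a moderate fall in price leads them to sell the stock, which exposes the seller to the whole of a later upward jump.

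## 4 Option Pricing

We now turn to the geometric TLP, and allow asymmetric cutoffs and an arbitrary excess return $\mu$. The discounted price is

$$S_t=S_0\exp\big(X_t+\mu t-\tfrac12\sigma^2t\big), \tag{4.1}$$

and $E$ denotes the discounted exercise price. The relevant parameters turn out to be

$$U=\epsilon^{-1/\lambda_+},\qquad D=\epsilon^{1/\lambda_-}. \tag{4.2}$$

To logarithmic accuracy, these are the upward and downward price ratios whose probability is $\epsilon$.

We let $\epsilon\to0$ with $\alpha,\sigma,T,\mu,S_0,E$ and $U>1>D>0$ fixed. The cutoffs $\lambda_\pm$ then grow in proportion to $L$, and by (2.2) $A$ is of order $L^{2-\alpha}$. This is the limit of large $\lambda$ considered in [3], with the confidence level raised at the same rate.

Put $u=U-1$ and $d=1-D$. The variables $M_U=Ue^{-u\eta_2}$ and $M_D=De^{d\eta_1}$ both have mean one. Define

$$F_g(S,v,U,D)=\Big\langle\big(SM_UM_D\,e^{\sqrt vG-v/2}-E\big)^+\Big\rangle. \tag{4.3}$$

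With $S_*=E/(UD)$, integration over $\eta_1$ and $\eta_2$ gives

$$F_g(S,0,U,D)=\begin{cases}c_-(S/S_*)^{1/d},&S\le S_*,\\ S-E+c_+(S/S_*)^{-1/u},&S\ge S_*,\end{cases} \tag{4.4}$$

where

$$c_-=\frac{Ed^2}{D(u+d)},\qquad c_+=\frac{Eu^2}{U(u+d)}. \tag{4.5}$$

Our second main result is that *for both risk measures $C_\epsilon$ converges to $F_g(S_0,\sigma^2T,U,D)$.* Put $v=\sigma^2T$ and $k=[\ln(S_0/S_*)-v/2]/\sqrt v$. Averaging (4.4) over the lognormal factor, the result reads

$$\boxed{\begin{aligned}\lim_{\epsilon\to0}C_\epsilon={}&S_0N(k+\sqrt v)-E\,N(k)\\&+c_-\,e^{k\sqrt v/d+v/2d^2}\,N(-k-\sqrt v/d)\\&+c_+\,e^{-k\sqrt v/u+v/2u^2}\,N(k-\sqrt v/u).\end{aligned}} \tag{4.6}$$

The Black-Scholes formula is recovered as $U,D\to1$. As in that formula, the rate of return $\mu$ has dropped out. So has the exponent $\alpha$.

### 4.1 The hedge

The analogue of (3.9) is

$$\begin{aligned}F_g(S\xi,v,U/\xi,D)&\le F_g+(\xi-1)S\,\partial_SF_g,\qquad 1\le\xi\le U,\\ F_g(S\xi,v,U,D/\xi)&\le F_g+(\xi-1)S\,\partial_SF_g,\qquad D\le\xi\le1,\end{aligned} \tag{4.7}$$

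where the right sides are evaluated at $(S,v,U,D)$. To prove it we use the cut criterion [17]. Suppose two variables have equal means, and the first distribution function lies below the second up to some point and above it afterwards. Then every convex function has a mean under the first that is no larger than under the second.

For the first line of (4.7), write $F_g=\langle g(SM_U)\rangle$ with $g$ convex and Lipschitz. Integration by parts gives $F_g+uS\partial_SF_g=g(SU)$. The right side is therefore
$$(1-q)\langle g(SM_U)\rangle+q\,g(SU),\qquad q=(\xi-1)/u,$$
and the left side is $\langle g(S\xi M_{U/\xi})\rangle$. The variable $\xi M_{U/\xi}$ and the mixture of $M_U$ with the point $U$ both have mean $\xi$. On $(0,U)$ their distribution functions are
$$(z/U)^{1/u'}\quad\text{and}\quad(1-q)(z/U)^{1/u},\qquad u'=U/\xi-1\le u.$$
The ratio of these increases with $z$, so the criterion applies.

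For the second line, write $F_g=\langle g(SM_D)\rangle$. Now $F_g-dS\partial_SF_g=g(SD)$, and we take $q=(1-\xi)/d$. The means are again $\xi$. For $z>D$ the tail probabilities are $(z/D)^{-1/d'}$ and $(1-q)(z/D)^{-1/d}$, with $d'=1-D/\xi\le d$. Their ratio decreases, so the criterion applies again. The endpoint cases follow by continuity.

Call a jump $x$ of $X$ large if $|x|>a=L^{-1/2}$. Start with the budgets $\sigma^2T+2\delta$, $U^{1+\delta}$ and $D^{1+\delta}$. At a small jump, subtract $x^2$ from the first budget. At a large upward jump divide the second by $e^x$, and at a large downward jump divide the third by $e^x$. Hold $\partial_SF_g\in[0,1]$ shares, evaluated at the current budgets $(v_t,U_t,D_t)$, as long as $v_t\ge\delta$ and $U_t\ge1\ge D_t$.

By (4.7) the large jumps contribute at most zero to Itô's formula. For the small jumps, note that $F_g-S$, as a function of $\ln S$, is a Gaussian smoothing of a function bounded by $E$. Its derivatives in $\ln S$ and $v$ are thus bounded for $v\ge\delta$, uniformly in the other budgets. Since $2\partial_vF_g=S^2\partial_S^2F_g$, Taylor's formula shows that each small jump contributes $O(|x|^3)$. Their total is $O(a)$. If no budget is exceeded we therefore have

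$$\Lambda\le F_g\big(S_0,\sigma^2T+2\delta,U^{1+\delta},D^{1+\delta}\big)+o(1).$$

The probability of exceeding a budget is estimated as in (3.13). Let $J^\pm$ be the total size of the large jumps of each sign. Then
$$\ln\langle e^{\omega\lambda_\pm J^\pm}\rangle=O\big(Aa^{-1-\alpha}e^{-(1-\omega)\lambda_\pm a}\big)\to0,$$
and a jump budget is exceeded only if $\lambda_\pm J^\pm>(1+\delta)L$. For the variance budget take $h=2L/\delta$. Then $ha^2$ and $h^2\int x^4\nu$ are bounded, so the failure probability is $O(e^{-2L})$. Equation (2.5), followed by $\delta\to0$, gives the upper bound in (4.6).

### 4.2 Optimality of the price

Apply section 2.2 to $dZ=dS/S_{t-}$. Its jumps are $z=e^x-1$, its drift is bounded, and $\sigma_Z\to\sigma$. In this subsection replace $U$ and $D$ by $U^{1-2\delta}$ and $D^{1-2\delta}$, keeping $\lambda_\pm$ unchanged. The quantities $u,d,S_*,c_\pm$ refer to the new values.

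Let $I_+$ and $I_-$ correspond to $x\in[\ln U,\ln U+1/L]$ and $x\in[\ln D-1/L,\ln D]$. Their mean jumps tend to $u$ and $-d$, and $\nu_Z(I_\pm)=e^{-b-o(L)}$ with $b=(1-2\delta)L$. Take $\rho=1/L$ and $s=L^{-1/2}$. Since $A$ is of order $L^{2-\alpha}$, the integral $\int_{|z|\le\rho}z^2\nu_Z$ stays away from zero. Before $T-2s$ we can thus remove the drift with $\psi_0=1+\theta_0z1_{\{|z|\le\rho\}}$, where $\theta_0$ and the cost $L_1$ are bounded.

Fix $m_0$, and force a jump with $m=\ln(S_*/S_{T-2s})$ whenever $|m|\le m_0$. Then $\theta_t=O(L^{1/2})$ and (2.8) holds.

The ratio $S_T/S_{T-2s}$ is the product of the stochastic exponentials of $Z^f$ and $Z^n$. The first is bounded. The second differs from one by at most $e^{4s\sigma_Z^2}-1\to0$ in conditional mean square. In particular $\langle S_T^2\rangle_Q$ is bounded, so (2.6) applies.

On the events of section 2.2 the first factor equals $e^m(1+z)$. Up to a vanishing error, $S_T$ is then $S_*U=E/D$ after an upward jump and $S_*D=E/U$ after a downward jump. For $m\ge0$, (2.10) shows that the conditional value of the call is at least

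$$e^{-m/d}\frac d{u+d}\Big(\frac ED-E\Big)-o(1)=c_-\Big(\frac{S_{T-2s}}{S_*}\Big)^{1/d}-o(1).$$

For $m<0$ the conditional value of the put is at least

$$e^{m/u}\frac u{u+d}\Big(E-\frac EU\Big)-o(1)=c_+\Big(\frac{S_{T-2s}}{S_*}\Big)^{-1/u}-o(1).$$

By put-call parity these are the two branches of (4.4). For $|m|>m_0$ Jensen's inequality gives the lower bound $(S_{T-2s}-E)^+$. This differs from (4.4) by an amount that tends uniformly to zero as $m_0\to\infty$.

Before $T-2s$, $Z$ is a Levy martingale under $Q$. Its variance rate tends to $\sigma^2$, and the fourth moment of its jump intensity tends to zero. Hence $S_{T-2s}$ converges in law to $S_0e^{\sqrt vG-v/2}$, and its mean is exactly $S_0$. The function $F_g(S,0,U,D)-S$ is bounded and continuous. So (2.6), followed by $m_0\to\infty$, gives
$$\liminf C_{\rm VaR}\ge F_g(S_0,\sigma^2T,U,D).$$
Letting $\delta\to0$ restores the original $U$ and $D$ and completes the proof of (4.6).

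## 5 Conclusion

We have solved the problem of hedging a call against large losses in the TLP model, to leading order at high confidence. The heuristic static hedge of [3] is replaced by a dynamic strategy that is asymptotically optimal among all bounded strategies. The seller keeps budgets for variance and for large jumps, and holds the delta of a Gaussian price smoothed by an exponentially tailed shock. The risk premium passes from variance dominated to jump dominated behavior when $\ln(1/\epsilon)$ is of order $(T/t_c)^{1/3}$. It saturates at half the extreme jump size beyond $(T/t_c)^{1/2}$. For the geometric TLP the same method gives a generalized Black-Scholes formula that is the cost of an actual hedge.

The results are asymptotic and assume continuous trading without costs. Their accuracy at the confidence levels used in practice has not been tested here, and the neglected corrections may be appreciable there. Finding those corrections is a natural next step. It would also be useful to extend the uniform formula (3.4) to asymmetric cutoffs, and to treat portfolios with several strikes.
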